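\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear Bounds for Flip Algorithms]{Tropical Convexity and Linear Bounds for Flip Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penner and Dylan Thurston simplify an ideal triangulation relative to a measured lamination by flips that reduce the sorted perimeters of its triangles. We show that for an integral lamination these flips, taken in any order, reach the tropical triangle inequalities after linearly many steps, and that the outcome is globally optimal for a family of objective functions at once. We then prove the classical counterpart. On a decorated hyperbolic surface with systole bounded below, every run of the flip algorithm for the convex hull construction has length at most linear in the logarithms of the initial lambda lengths. On a fixed closed hyperbolic or Euclidean cone surface with fixed vertices, every sequence of Delaunay flips has length at most linear in the longest initial edge. For closed hyperbolic surfaces of genus $g$, this lowers the known exponent from $6g-4$ to one.
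\end{abstract}

\maketitle

\section*{Introduction}

An ideal triangulation $\Delta$ of a punctured surface $F$ carries two systems of coordinates. Lambda lengths $\lambda:\Delta\to\mathbb R_{>0}$ parametrize decorated hyperbolic structures \cite{P87}, and measures $\mu:\Delta\to\mathbb R$ parametrize decorated measured laminations \cite{PP}. Suppose that a flip replaces the diagonal $e$ of a quadrilateral with consecutive sides $a,b,c,d$ by the diagonal $f$, where $a,b,e$ bound a triangle. Writing the name of an edge for its coordinate, we consider three conditions from \cite{P11}:

\vskip 2mm
\noindent\underline{Classical Face Condition CF}: the lambda lengths satisfy
$$e(ab+cd)\le f(ad+bc);$$

\noindent\underline{Tropical Face Condition TF}: the measures satisfy
$$e+\max\{a+b,c+d\}\le f+\max\{a+d,b+c\};$$

\noindent\underline{Tropical Triangle Inequality TT}: in each triangle, the largest measure of a side occurs at least twice.
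\vskip 2mm

Given a measure, list the perimeters of the triangles in decreasing order, and call a flip \emph{reducing} if it lowers this list lexicographically. Theorem 5.2 of \cite{P11}, whose algorithm Penner credits to Dylan Thurston, asserts that a list which is not minimal can be reduced after some neutral flips. When all leaves are closed, Corollary 5.4 there obtains TT by minimizing first the list and then the total weight. The total number of flips is not estimated.

We strengthen this in Theorem \ref{tropical}. No neutral flips are needed to reach TT, since a reducing flip exists whenever TT fails. For an integral measure, \emph{every} sequence of reducing flips from $\Delta$ has length at most
$$C(F)\,\bigl(1+\max\nolimits_\Delta\mu-\min\nolimits_\Delta\mu\bigr),$$
with an explicit constant. A triangulation satisfying TT minimizes each of $1-3\chi(F)$ quantities, which we call its profile, over all triangulations. The least list of perimeters is reached from it by flips with equality in TF. Such flips can raise the list, and this is unavoidable: if neutral flips must preserve the list, then the assertion of \cite[Theorem 5.2]{P11} fails for a non-generic lamination (see Remark \ref{counter}).

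Our main result, Theorem \ref{classical}, is that the linear bound also holds before tropicalization. Weeks' algorithm \cite{Weeks} finds the convex hull triangulation by flipping edges at which CF fails. If all closed geodesics have length at least $\varepsilon$, we show that it stops after at most
$$C(F,\varepsilon)\,\Bigl(1+\log\frac{\max_\Delta\lambda}{\min_\Delta\lambda}\Bigr)$$
flips, for every decoration and every order of flips. Likewise, on a closed hyperbolic or Euclidean cone surface $X$ with vertex set $V$, every sequence of Delaunay flips has length at most $C(X,V)(1+L)$, where $L$ is the length of the longest initial edge. Linear growth is best possible (see Remark \ref{sharp}).

The closest earlier results known to us are these. Termination is proved in \cite{Weeks} for cusped surfaces (see also \cite{Spr}) and in \cite{ILTC,BS} for Euclidean ones. For closed hyperbolic surfaces of genus $g$, Despr\'e, Schlenker and Teillaud \cite{DST} count the simple arcs that can appear and obtain the bound $C_X D^{6g-4}|V|^2$, where $D\ge L$ is the diameter of a fundamental domain made of initial triangles. This count is made explicit in \cite{DDLPT}, and the experiments of \cite{DDKT} suggest that it is far too large. Dubois \cite{Du1} proves a linear bound for flat tori. For a single curve, Bell \cite{Bell} records that linearly many flips reduce the total intersection number to a bounded value. Faster algorithms exist when operations other than flips are allowed \cite{Bell,Du2}. The constants in Theorem \ref{classical} come from a compactness argument and are not explicit, so we do not recover the quadratic dependence on $|V|$ of \cite{DST,Du1}.

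The idea of the proof is that the entries of the profile decrease along each of these algorithms, up to an error that does not accumulate, and that they determine the edge weights up to finitely many choices. A long run with little progress would then produce infinitely many mapping classes that almost preserve the weights, and the classification of subgroups of the mapping class group excludes this.

After recalling background in \S\ref{background}, we define the profile in \S\ref{profile}. In \S\ref{coarse} we study functions that satisfy the tropical Ptolemy equation up to bounded error, and in \S\ref{rigid} we prove a general linear bound for them. It is applied to the classical algorithms in \S\ref{delaunay}. The tropical algorithm is treated in \S\ref{simplify}.

\section{Notation and Background}\label{background}

Let $F$ be a connected oriented surface of finite type with at least one puncture and Euler characteristic $\chi<0$. Put $n=-3\chi$ and $m=1-\chi$. An ideal triangulation has $n$ edges and $-2\chi$ triangles, and an edge can be flipped if it borders two distinct triangles. The graph of triangulations and flips is locally finite, and the mapping class group $MC$ acts on it with finitely many orbits. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves.

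Regard $\pi_1(F)$ as a Fuchsian group of finite covolume, and let $\mathcal P$ be the set of its parabolic fixed points on the circle at infinity. A triangulation $\Delta$ lifts to a tessellation $\widetilde\Delta$ with vertex set $\mathcal P$. A mapping class lifts to a bijection of $\mathcal P$ that preserves cyclic order.

A decorated hyperbolic structure assigns to each $p\in\mathcal P$ a vector $v_p$ in the light cone of Minkowski space, with $\lambda(p,q)^2=-\langle v_p,v_q\rangle$. The Ptolemy equation $ef=ac+bd$ holds for any four points in cyclic order, and it turns CF into
\begin{equation}\label{CF}
cd(a^2+b^2-e^2)+ab(c^2+d^2-e^2)\ge0 .
\end{equation}
If CF is strict on all edges of $\Delta$, then $\Delta$ is the only triangulation satisfying CF on all edges \cite{P87}.

A measure $\mu\in\mathbb R^\Delta$ corresponds to a compactly supported measured lamination $\mathcal L$ together with a real collar weight at each puncture \cite{PP}. It extends to pairs of distinct points of $\mathcal P$: the number $\mu(p,q)$ is the transverse measure of the geodesic $pq$ plus the two collar weights. The tropical Ptolemy equation $e+f=\max\{a+c,b+d\}$ holds for any four points in cyclic order. Consequently, for $\psi\in MC$, the map $\mu\mapsto\mu\circ\psi$ is linear on each of finitely many closed polyhedral cones covering $\mathbb R^\Delta$.

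We use three further facts.

\vskip 2mm
\noindent{\bf Subgroups} \cite[Chapters 1 and 7]{Iv}: There is a subgroup $MC_0$ of finite index in $MC$ with the following property. Each subgroup $H<MC_0$ has a possibly empty multicurve $\sigma$ such that $H$ preserves each curve of $\sigma$ and each component $Y$ of $F-\sigma$, and the image of $H$ in the mapping class group of $Y$ is trivial or contains a pseudo-Anosov element. An element of $H$ that is trivial on every $Y$ is a product of powers of Dehn twists about $\sigma$.

\vskip 2mm
\noindent{\bf Invariant laminations}: If $\psi$ is pseudo-Anosov on an invariant subsurface $Y$ and fixes the measured lamination $\mathcal L$, then $i(c,\mathcal L)=0$ for every curve $c$ of $Y$. Indeed, $\psi^{\pm j}c$, divided by the $j$th power of the dilatation, converge to the two invariant laminations of $\psi|_Y$ \cite[Expos\'e 12]{FLP}. Since $i(\psi^{\pm j}c,\mathcal L)$ is constant, $\mathcal L$ crosses neither of them, and together they fill $Y$.

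\vskip 2mm
\noindent{\bf Hoffman's estimate} \cite{Hof}: If $A$ is a linear map and $Z$ is a closed polyhedral cone, then the distance from $x\in Z$ to $Z\cap\ker A$ is at most a constant times $|Ax|$.

\section{The Profile of a Triangulation}\label{profile}

Fix weights $\rho:\Delta\to\mathbb R$. In a triangle $t$ with sides $a,b,c$, the \emph{leg} at the corner opposite $c$ is $(a+b-c)/2$. Each side is the sum of the legs at its ends, and a heaviest side is opposite a least leg. Let $\kappa(t)$ be twice the least leg of $t$.

A \emph{cut system} is a subset $B\subseteq\Delta$ that cuts $F$ into a single polygon. Equivalently, $\Delta-B$ is dual to a spanning tree of the dual graph. The cut systems are therefore the bases of a matroid, and each has $m$ edges. Call one \emph{minimal} if its total weight is least; compare the tree-cotree decompositions of \cite{Epp}. By Gale's theorem \cite{Gale}, the weights $\beta_1\le\dots\le\beta_m$ of a minimal cut system are entry by entry no larger than the sorted weights of any other cut system.

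The \emph{profile} $\xi_1(\Delta),\dots,\xi_{n+1}(\Delta)$ consists of $\beta_1,\dots,\beta_m$ followed by the numbers $\kappa(t)$ in increasing order. Each entry is a Lipschitz, positively homogeneous function of the weights, and is at most the largest weight.

\begin{lemma}\label{cut}
Suppose that a flippable edge $e$ is a heaviest side of a triangle $t$. Then flipping $e$ increases no $\beta_k$, whatever the weight of the new edge. If $e$ is strictly heavier than the other sides of $t$, then it lies in no minimal cut system.
\end{lemma}

\begin{proof}
Suppose that a minimal cut system $B$ contains $e$. The edge dual to $e$ is not a loop, and it closes a cycle in the tree dual to $\Delta-B$. This cycle leaves $t$ through a second side $e'\notin B$. Replacing $e$ by $e'$ gives a cut system whose weight is no larger, and is smaller in the strict case. Thus some minimal cut system omits $e$, and it remains a cut system after the flip.
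\end{proof}

\begin{lemma}\label{recover}
The weight of each edge of $\Delta$ has the form $\sum_k c_k\xi_k(\Delta)$ with integers $|c_k|\le2$.
\end{lemma}

\begin{proof}
Cut along a minimal cut system $B$. The claim is clear for edges of $B$. Any other edge $e$ cuts off a subpolygon. If $t$ is the triangle of this subpolygon adjacent to $e$, with other sides $e',e''$, then $e=\pm\kappa(t)\pm e'\pm e''$. Continue with $e'$ and $e''$ until the boundary is reached. Each triangle is used at most once and each edge of $B$ at most twice.
\end{proof}

\section{Coarse Measures}\label{coarse}

Let $\delta\ge0$. A \emph{$\delta$-measure} is a symmetric $\pi_1(F)$-invariant real function $\rho$ on pairs of distinct points of $\mathcal P$ such that
\begin{equation}\label{ptolemy}
\bigl|\rho(p,r)+\rho(q,s)-\max\{\rho(p,q)+\rho(r,s),\ \rho(q,r)+\rho(s,p)\}\bigr|\le\delta
\end{equation}
whenever $p,q,r,s$ are in cyclic order. It assigns weights to the edges of every triangulation. Measures are $0$-measures, and $\log\lambda$ is a $(\log2)$-measure. The group $MC$ acts on $\delta$-measures by composition.

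The first lemma is a form of the comparison between lambda lengths and measures in \cite{PP}.

\begin{lemma}\label{compare}
Let $\rho,\rho'$ be $\delta$-measures with $|\rho-\rho'|\le K$ on $\Delta$. If the geodesic $pq$ crosses $k$ edges of $\widetilde\Delta$, then
$$|\rho(p,q)-\rho'(p,q)|\le K+2k(K+\delta).$$
\end{lemma}

\begin{proof}
If $k=0$, then $pq$ is an edge. Otherwise let $xy$ be the first edge crossed. Then $px$ and $py$ are edges, while $qx$ and $qy$ cross fewer than $k$ edges. Apply (\ref{ptolemy}) to $p,x,q,y$ and use induction.
\end{proof}

For distinct $u,v\in\mathcal P$, put $\Phi_{uv}(z)=\rho(z,v)-\rho(z,u)$. By (\ref{ptolemy}),
\begin{equation}\label{monotone}
\Phi_{uv}(z')\ge\Phi_{uv}(z)-\delta
\end{equation}
whenever $z$ precedes $z'$ on one of the two open arcs running from $v$ to $u$.

The axis of a hyperbolic element $\gamma\in\pi_1(F)$ divides $\mathcal P$ into two \emph{sides}. We order each side from the repelling towards the attracting fixed point.

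\begin{lemma}\label{length}
The limit $\ell=\ell_\rho(\gamma)=\lim_{j\to\infty}\rho(u,\gamma^jv)/j$ exists in $[-\infty,\infty)$ and is independent of $u,v$. Suppose that $\ell>0$, and let $j\ge1$.

\noindent{\rm (i)} If $u<v$ lie on one side, then $\rho(u,\gamma^jv)\ge\rho(u,v)+j\ell-\delta$.

\noindent{\rm (ii)} If $2k\ell>3\delta$, then $|\rho(u,\gamma^{k+j}u)-\rho(u,\gamma^ku)-j\ell|\le\delta$.
\end{lemma}

\begin{proof}
For $u<v$, put $G(j)=\rho(u,\gamma^jv)$. Applied to $\gamma^{-i}u,u,v,\gamma^jv$, inequality (\ref{ptolemy}) gives $G(i)+G(j)\ge G(i+j)+G(0)-\delta$. Thus $G(j)-G(0)+\delta$ is subadditive, and Fekete's lemma gives both the limit and (i). By (\ref{monotone}), each function $\Phi_{uu'}$ is bounded near the fixed points of $\gamma$. Since $\rho(u,\gamma^jv)=\rho(\gamma^{-j}u,v)$, changing $u$ or $v$ to any other point of $\mathcal P$ does not change the limit.

For (ii), put $h(j)=\rho(u,\gamma^ju)$. The points $\gamma^{-i}u,u,\gamma^ku,\gamma^{k+j}u$ give
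$$h(k+i)+h(k+j)\le\max\{h(i)+h(j),\ h(k)+h(k+i+j)\}+\delta .$$
By (i), the left side is at least $h(i)+h(j)+2k\ell-2\delta>h(i)+h(j)+\delta$. The maximum is therefore its second term. Hence $h(k+j)-h(k)-\delta$ is superadditive in $j$, and so it is at most $j\ell$. The opposite estimate is (i).
\end{proof}

The number $\ell_\rho(\gamma)$ is unchanged by conjugation and inversion, so it is defined for curves. For a measure, $\ell_\mu(c)=i(c,\mathcal L)$. For $\rho=\log\lambda$, it is half the hyperbolic length of $c$. If $\gamma$ represents $c$, then the geodesic from $u$ to $\gamma^ju$ crosses $j\,i(c,\Delta)+O(1)$ edges. In the situation of Lemma \ref{compare} we therefore have
\begin{equation}\label{ellcompare}
\ell_\rho(c)\le\ell_{\rho'}(c)+2\,i(c,\Delta)(K+\delta).
\end{equation}

The next lemma says that a coarse measure detects large twists.

\begin{lemma}\label{twist}
Suppose that $\ell=\ell_\rho(\gamma)>0$ and $2k\ell>3\delta$. Let $p$ lie on one side of the axis, and let $q_1,q_2,q_3$ lie on the other, with $\gamma^jq_1<q_2$ and $\gamma^jq_2<q_3$ for some $j\ge1$. Suppose that the three numbers $\rho(p,q_i)$ differ by at most $C$, and likewise the three numbers $\rho(q_i,\gamma^kq_i)$. Then $j\ell\le\frac32C+4\delta$.
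\end{lemma}

\begin{proof}
Put $u=q_2$ and $v=\gamma^{-j}q_3$, so that $q_1<u<v$. Choose $r>k$ with $\gamma^{-r}u<q_1$. Invariance and Lemma \ref{length}(ii) give
$$\Phi_{uv}(\gamma^rv)+\Phi_{uv}(\gamma^{-r}u)=\rho(v,\gamma^rv)-\rho(u,\gamma^ru)\ge-C-2\delta .$$
Both $\gamma^rv$ and $\gamma^{-r}u$ precede $q_1$ on an arc from $v$ to $u$. Thus $\Phi_{uv}(q_1)\ge-\frac12C-2\delta$ by (\ref{monotone}), and Lemma \ref{length}(i) yields
$$\rho(q_1,q_3)\ge\rho(q_1,v)+j\ell-\delta\ge\rho(q_1,q_2)+j\ell-\tfrac12C-3\delta .$$
Replacing $\gamma$ by $\gamma^{-1}$ gives the same lower bound with $\rho(q_2,q_3)$ in place of $\rho(q_1,q_2)$. On the other hand, (\ref{ptolemy}) for $p,q_1,q_2,q_3$ gives
$$\rho(q_1,q_3)\le\max\{\rho(q_1,q_2),\rho(q_2,q_3)\}+C+\delta .$$
The claim follows by comparing these bounds.
\end{proof}

\section{Rigidity and Linear Progress}\label{rigid}

An $MC$-invariant set $\mathcal R$ of $\delta$-measures, for one $\delta$, is \emph{thick} if there are $\varepsilon>0$ and a function $\nu$ such that, for every $\rho\in\mathcal R$, all curves have $\ell_\rho\ge\varepsilon$ and, for each $R$, at most $\nu(R)<\infty$ curves have $\ell_\rho\le R$.

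\begin{proposition}\label{rigidity}
Fix a thick set $\mathcal R$, a triangulation $\Delta$ and $K\ge0$. There do not exist distinct $\phi_1,\phi_2,\ldots\in MC$ and a sequence $\rho_1,\rho_2,\ldots\in\mathcal R$ such that, for each $k,l$ and all sufficiently large $M$,
$$|\rho_M(\phi_ke)-\rho_M(\phi_le)|\le K\quad\text{for all }e\in\Delta .$$
\end{proposition}

\begin{proof}
Suppose that they exist. The hypothesis is preserved if we pass to a subsequence of the $\phi_k$ and then replace $\phi_k$ by $\phi_1^{-1}\phi_k$ and $\rho_M$ by $\rho_M\circ\phi_1$. We call this \emph{normalizing}. Normalize first so that $\phi_1=1$ and all $\phi_k$ lie in $MC_0$.

Let $H$ consist of those $\psi\in MC_0$ for which $\rho_M(\psi e)-\rho_M(e)$ is bounded in $M$ for each arc $e$. This is a group, and it contains every $\phi_k$ by Lemma \ref{compare}. Let $\sigma$ be its multicurve from \S\ref{background}.

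\vskip 2mm
\noindent{\it Step 1: reduction to twists.} Let $Y$ be a component of $F-\sigma$ on which some $\psi\in H$ is pseudo-Anosov, and let $c$ be a curve of $Y$. Let $\mu_M$ be the measure that agrees with $\rho_M$ on $\Delta$. By Lemma \ref{compare}, $\mu_M-\rho_M$ is bounded on each fixed arc, so $\mu_M\circ\psi-\mu_M$ is bounded in $\mathbb R^\Delta$. Apply Hoffman's estimate on each of the finitely many cones where $\psi$ is linear. It shows that $\mu_M$ is at bounded distance from a $\psi$-invariant measure $\mu_M'$. Since $\ell_{\mu'_M}(c)=0$, inequality (\ref{ellcompare}) shows that $\ell_{\rho_M}(c)$ is bounded in $M$.

Now apply (\ref{ellcompare}) to $\rho_M\circ\phi_k$ and $\rho_M$. There is an $R$, independent of $k$, such that $\ell_{\rho_M}(\phi_kc)\le R$ for all large $M$. A single $M$ serves any finite set of indices, so there are at most $\nu(R)$ distinct curves $\phi_kc$.

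A mapping class of $Y$ is determined up to finitely many choices by the images of a finite filling set of curves. Hence the $\phi_k$ have only finitely many restrictions to $Y$. This holds for every component of $F-\sigma$, so we may normalize to make every $\phi_k$ a product of powers of twists about $\sigma$.

\vskip 2mm
\noindent{\it Step 2: exclusion of twists.} Normalize once more so that the exponent of each twist is identically zero or strictly monotone in $k$. Discard from $\sigma$ the curves of the first kind. Some curve remains, because the $\phi_k$ are distinct.

Choose a component of $F-\sigma$ containing a puncture, and a lift $U$ of this component. Let $p\in\mathcal P$ be a cusp of $U$, let $\gamma$ generate the stabilizer of a boundary line of $U$, and let $U'$ be the region across that line. Lift $\phi_k$ to a map $\widetilde\phi_k$ that is the identity on $U$ outside the twisting annuli. Then $\widetilde\phi_k$ fixes $p$ and commutes with $\gamma$, and it agrees with some $\gamma^{m_k}$ on $U'$ outside the annuli. Inverting $\gamma$ if necessary, we may suppose that $m_k$ is strictly increasing.

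Take $q\in\mathcal P$ on the side of the axis opposite $p$. Let $I=\{q\}$ if $q$ is a cusp of $U'$. Otherwise let $I$ be the open arc containing $q$ that a boundary line cuts off from $U'$. The translates $\gamma^jI$ are disjoint and ordered by $j$, and $q_k=\widetilde\phi_kq$ lies in $\gamma^{m_k}I$.

Fix $r$ with $2r\varepsilon>3\delta$. We have
$$\rho_M(p,q_k)=(\rho_M\circ\phi_k)(p,q),\qquad \rho_M(q_k,\gamma^rq_k)=(\rho_M\circ\phi_k)(q,\gamma^rq).$$
By Lemma \ref{compare}, there is a constant $C$ such that, for any $k,l$ and all large $M$, each of these quantities changes by at most $C$ when $k$ is replaced by $l$. Given $j$, choose three indices whose exponents $m_k$ are more than $j$ apart, and then take $M$ large. Lemma \ref{twist} gives $j\varepsilon\le\frac32C+4\delta$, which is false for large $j$.
\end{proof}

\begin{theorem}\label{linear}
For each thick set $\mathcal R$ and each $E\ge0$, there is a constant $C$ with the following property. Let $\rho\in\mathcal R$, and let $\Delta_0,\dots,\Delta_N$ be distinct triangulations, each obtained from the preceding one by a flip. Suppose that each entry $\xi_k$ of the profile stays in an interval of length $L$ and satisfies
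$$\xi_k(\Delta_j)\le\xi_k(\Delta_i)+E\quad\text{for all }i<j .$$
Then $N\le C(1+L)$.
\end{theorem}

\begin{proof}
The integer $\lfloor\min_{i\le j}\xi_k(\Delta_i)\rfloor$ is non-increasing in $j$ and changes at most $L+1$ times. The path thus splits into at most $(n+1)(L+1)+1$ \emph{stretches} on which all these integers are constant. On a stretch, each $\xi_k$ stays in an interval of length $E+1$. By Lemma \ref{recover}, the weights of all edges occurring in the stretch lie in $J=5^{n+1}$ intervals of length $K=2(n+1)(E+1)$. It suffices to bound the length of a stretch in terms of $\mathcal R$ and $E$.

Suppose that there are arbitrarily long stretches. Using $MC$ and passing to a subsequence, we may assume that they start at the same triangulation. Local finiteness and a diagonal argument then give an infinite path $\Delta'_0,\Delta'_1,\dots$ of distinct triangulations with the following property. For each $M$, there are $\rho_M\in\mathcal R$ and $J$ numbered intervals of length $K$ that contain the $\rho_M$-weights of the edges of $\Delta'_0,\dots,\Delta'_M$.

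Infinitely many of the $\Delta'_i$ have the form $\phi_k\Delta$ for one triangulation $\Delta$ and distinct $\phi_k$. For each $k$ and large $M$, record a function $\Delta\to\{1,\dots,J\}$ naming an interval that contains $\rho_M(\phi_ke)$. Pass to a subsequence in $M$ along which the record of each $k$ is eventually constant. Infinitely many $k$ have the same eventual record, and these contradict Proposition \ref{rigidity}.
\end{proof}

\section{The Classical Flip Algorithms}\label{delaunay}

We treat two settings together. In the \emph{cusped case}, $F$ has a decorated hyperbolic structure and $\rho=\log\lambda$. A \emph{Delaunay flip} is a flip of an edge at which CF fails.

In the \emph{cone case}, $X$ is a closed oriented surface with a hyperbolic or Euclidean metric whose cone points, if any, lie in a finite non-empty set $V$, and $F=X-V$ has negative Euler characteristic. Triangulations are geodesic with vertex set $V$. Develop two triangles $PQR$ and $PRS$ adjacent along $e=PR$ into the Poincar\'e disk or the plane. The flip of $e$ is a \emph{Delaunay flip} if $S$ lies strictly on the same side of the circle $PQR$ as the interior of $e$. The quadrilateral is then strictly convex, so the new triangulation is again geodesic \cite{BS,DST}.

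\begin{lemma}\label{cone}
In the cone case there is a $\delta$-measure $\rho$, for some $\delta$, that assigns to each geodesic edge half its length. Its $MC$-orbit is thick.
\end{lemma}

\begin{proof}
Fix one geodesic triangulation $\Delta$, and let $\widehat X$ be the union of the triangles of $\widetilde\Delta$ with their vertices $\mathcal P$ included. This complex is simply connected, it has finitely many shapes of cells, and the links of its vertices are lines. It is therefore CAT(0) and quasi-isometric to its $1$-skeleton \cite[Chapters I.7 and II.5]{BH}. The $1$-skeleton is the Farey graph, so $\widehat X$ is Gromov hyperbolic.

Let $\rho$ be half the distance in $\widehat X$. Local geodesics in $\widehat X$ are the unique shortest paths, so $\rho$ has the stated values. If $p,q,r,s$ are in cyclic order, then the geodesics $pr$ and $qs$ meet. The triangle inequality shows that $\rho(p,r)+\rho(q,s)$ is at least the maximum in (\ref{ptolemy}). The four-point condition for hyperbolicity bounds the excess. Thus $\rho$ is a $\delta$-measure.

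A curve $c$ in normal position passes at most $2n$ consecutive corners about one puncture, since otherwise it would be peripheral or would spiral forever. Among the edges crossed by a lift of $c$, two that are more than $2n$ steps apart therefore have no common vertex. If $\gamma$ represents $c$, it follows that the distance from $p$ to $\gamma^jp$ in the $1$-skeleton is at least $j\,i(c,\Delta)/(2n+1)-O(1)$. Hence $\ell_\rho(c)$ is at least a fixed positive multiple of $i(c,\Delta)$, which gives both conditions for thickness.
\end{proof}

\begin{lemma}\label{descent}
The triangulations $\Delta_0,\Delta_1,\dots$ of a sequence of Delaunay flips are distinct, and $\xi_k(\Delta_j)\le\xi_k(\Delta_i)+E$ for all $k$ and all $i<j$. The constant $E$ depends only on $F$ if the metric is hyperbolic, and only on the area if it is Euclidean. In the cusped case, an edge that has been flipped never returns.
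\end{lemma}

\begin{proof}
The flipped edge $e$ is the heaviest side of one of its triangles. In the cusped case this follows from the failure of (\ref{CF}). In the cone case, place the midpoint of $e$ at the origin. The Euclidean angles subtended by $e$ at $Q$ and $S$ have sum greater than $\pi$, so one of these points lies in the open disk with diameter $e$, and the claim follows. By Lemma \ref{cut}, no $\beta_k$ ever increases. It remains to treat distinctness and the numbers $\kappa(t)$. Note that isotopic geodesic triangulations coincide, by uniqueness of geodesics.

\vskip 2mm
\noindent{\it Euclidean metrics.} Every sequence of Delaunay flips is finite \cite{ILTC,BS}, so no triangulation repeats. If $t$ has inradius $r$ and largest angle $\alpha\ge\pi/3$, then $\kappa(t)=r\cot(\alpha/2)$. Hence $0\le\kappa(t)\le\sqrt3\,r\le\sqrt{{\rm area}(X)}$, and we take $E$ to be the last number.

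\vskip 2mm
\noindent{\it Hyperbolic metrics.} We use the polyhedral surface spanned by the vertices, as in \cite{Weeks,DST}. Develop a triangle of $\Delta$ into the hyperboloid, and represent its vertices by vectors $v_1,v_2,v_3$, which lie in the light cone in the cusped case and in the hyperboloid in the cone case. For a point $x=\sum c_iv_i$ of the triangle, put $w_\Delta(x)=\sum c_i$. This defines a function on $F$.

The vertices of a flipped quadrilateral satisfy a relation
$$\alpha_Pv_P+\alpha_Rv_R=\alpha_Qv_Q+\alpha_Sv_S$$
with positive coefficients, and the flip is Delaunay exactly when $\alpha_Q+\alpha_S>\alpha_P+\alpha_R$. In the cusped case, this holds because each coefficient is proportional to the product of the lambda lengths joining the other three vertices. In the cone case, it holds because the circle $PQR$ is cut out by the affine plane through $v_P,v_Q,v_R$.

The flip changes the coefficients of $x$ by a non-negative multiple of $(-\alpha_P,\alpha_Q,-\alpha_R,\alpha_S)$, and the multiple is positive on the interior of $e$. Thus $w$ never decreases, and it increases strictly along $e$. The values of $w_\Delta$ on an edge of $\Delta$ depend only on that edge, so $e$ never returns. In particular the triangulations are distinct.

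Put $\eta=\pi/(5|\chi|)$. We claim that there are $A\ge1$ and $\kappa_0\ge0$, depending only on $\eta$, such that every triangle $t$ satisfies:

\vskip 1mm
\noindent(a) $w\ge A^{-1}\exp(-\kappa(t))$ outside a subset of $t$ of area at most $\eta$;

\noindent(b) $w\le A\exp(-\kappa(t))$ on a subset of $t$ of area at least $\pi-\eta$, provided in the cone case that $\kappa(t)\ge\kappa_0$.
\vskip 1mm

In the cusped case, let $l_i$ be the legs. Then $v_i=\exp(2l_i)v_i^0$, where the $v_i^0$ span the triangle with all lambda lengths equal to one. Hence $w=\sum\exp(-2l_i)c_i^0$, where the $c_i^0$ are fixed positive continuous functions on the open ideal triangle. Both inequalities hold on any fixed compact subset, and we choose one of area $\pi-\eta$.

In the cone case, $\kappa=\kappa(t)$ is the least distance from a vertex, say $v_1$, to an adjacent point of tangency of the incircle. The inradius is less than $\frac12\log3$, so $v_1$ lies within $\kappa+\log3$ of the line $\Lambda$ through the opposite side. Therefore
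$$w(x)\ge c_1=\frac{\sinh{\rm dist}(x,\Lambda)}{\sinh{\rm dist}(v_1,\Lambda)}\ge\tfrac23\,{\rm dist}(x,\Lambda)\exp(-\kappa).$$
The triangle $t$ lies in an ideal triangle having $\Lambda$ as a side, so a sufficiently thin neighborhood of $\Lambda$, of width depending only on $\eta$, meets $t$ in area at most $\eta$. This gives (a). Next, $\sum c_i\cosh{\rm dist}(x,v_i)=1$, so $w\le2\exp(R-\kappa)$ within distance $R$ of the incenter. As $\kappa\to\infty$, the triangle converges, as seen from its incenter, to an ideal triangle. This gives (b) for suitable $R$ and $\kappa_0$.

Now let $i<j$, and suppose that $k$ triangles of $\Delta_j$ have $\kappa\ge z$, where $z\ge\kappa_0$ in the cone case. By (b), we have $w_{\Delta_i}\le w_{\Delta_j}\le A\exp(-z)$ on a set of area at least $k(\pi-\eta)$. Remove the exceptional sets in (a) for the $2|\chi|$ triangles of $\Delta_i$. What remains has area greater than $(k-1)\pi$, so it meets at least $k$ triangles of $\Delta_i$. By (a), each of these has $\kappa\ge z-2\log A$. Since $\kappa\ge0$ in the cone case, we may take $E=\max\{2\log A,\kappa_0\}$.
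\end{proof}

\begin{theorem}\label{classical}
{\rm (i)} For each $F$ and $\varepsilon>0$ there is a constant $C$ with the following property. If a decorated hyperbolic structure on $F$ has no closed geodesic shorter than $\varepsilon$, then every sequence of Delaunay flips starting at an ideal triangulation $\Delta$ has length at most
$$C\,\Bigl(1+\log\frac{\max_\Delta\lambda}{\min_\Delta\lambda}\Bigr).$$

\noindent{\rm (ii)} For each hyperbolic or Euclidean cone surface $(X,V)$ there is a constant $C$ such that every sequence of Delaunay flips starting at a geodesic triangulation with edges of length at most $L$ has length at most $C(1+L)$.
\end{theorem}

\begin{proof}
For (i), the functions $\log\lambda$ of these structures form a thick set. Indeed, $\ell_\rho$ is half the hyperbolic length, and the function $\nu$ is supplied by Mumford's compactness theorem \cite[Chapter 12]{FM}. Scaling all lambda lengths by a common factor does not affect CF, so we may assume that $0\le\log\lambda\le L$ on $\Delta$, where $L$ is the logarithm in the statement. By Lemma \ref{descent}, all profile entries along the sequence are at most $L+E$.

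The sum of $\exp(-2l)$ over the legs $l$ at all $2n$ corners is unchanged by flips, since it is a fixed multiple of the total length of the horocycles \cite{P87}. On $\Delta$ it is at most $2n\exp L$. Hence $2l\ge-L-\log2n$ for every leg of every triangulation. Each edge weight is a sum of two legs, so all profile entries have the same lower bound. Theorem \ref{linear} now applies.

For (ii), the profile entries lie between $0$ and $L/2+E$. Apply Lemmas \ref{cone} and \ref{descent} and Theorem \ref{linear}.
\end{proof}

\begin{remark}\label{sharp}
Fix a decorated structure, and apply the $k$th power of a Dehn twist to a triangulation. Its weights are then $O(k)$. Its flip distance from the finitely many triangulations satisfying CF grows linearly in $k$, because the flip graph is quasi-isometric to $MC$ and twists are undistorted \cite{FLM}. Thus (i) has the best possible order. The same holds for (ii) on those $(X,V)$ where all the twisted triangulations are geodesic, and examples are given in \cite{DST}.

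The dependence on $\varepsilon$ cannot be removed. On the once-punctured torus with lambda lengths $1$, $x_0=k+1$ and $x_1=k$, successive flips give $x_{j+1}=(x_j^2+1)/x_{j-1}$. Equivalently, $x_{j+1}-2x_j+x_{j-1}=2x_j/(k^2+k)$. For $j\le k/4$ we get $\frac12\le x_{j-1}-x_j\le1$, and so $x_{j-1}^2>x_j^2+1$. There are thus at least $\lfloor k/4\rfloor$ Delaunay flips, while the logarithm in (i) is $\log(k+1)$.
\end{remark}

\section{The Tropical Flip Algorithm}\label{simplify}

Fix a measure $\mu$, and consider a flip of $PR$ to $QS$ in a quadrilateral $PQRS$. As in the proof of \cite[Lemma 2.2]{P11}, we describe $\mu$ there by the widths of five bands. After exchanging the names $Q$ and $S$ if necessary, there are real numbers $p,q,r,s$ and $x\ge0$ with
$$PQ=p+q,\qquad QR=q+x+r,\qquad PR=p+x+r,$$
$$RS=r+s,\qquad SP=s+x+p,\qquad QS=q+x+s .$$
The flip changes the legs of the two triangles by
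\begin{equation}\label{legs}
(p,q,x+r),\ (x+p,r,s)\quad\longmapsto\quad(p,q,x+s),\ (x+q,r,s).
\end{equation}
With $\Sigma=p+q+r+s+x$, the half-perimeters change from $\Sigma-s,\Sigma-q$ to $\Sigma-r,\Sigma-p$. The flip is thus reducing exactly when the pair $\{q,s\}$, written in increasing order, lexicographically precedes the pair $\{p,r\}$. Condition TF says that $\min\{q,s\}\ge\min\{p,r\}$.

Call the flip \emph{admissible} if $\min\{q,s\}\le\min\{p,r\}$. A flip at which TF fails is reducing, and a reducing flip is admissible.

\begin{lemma}\label{admissible}
No flip changes the least of all the legs of a triangulation. An admissible flip increases no entry of the profile, and it preserves {\rm TT}. An edge at which {\rm TF} fails is strictly the heaviest side of one of its triangles.
\end{lemma}

\begin{proof}
On both sides of (\ref{legs}) the least leg is $\min\{p,q,r,s\}$. For an admissible flip, a half turn of the quadrilateral lets us assume that this minimum is $q$. Then $PR$ is a heaviest side of $PQR$, and strictly so if TF fails. Lemma \ref{cut} therefore applies to the $\beta_k$. In (\ref{legs}), the least leg of the first triangle remains $q$, and no leg of the second increases. This proves the claim about the profile.

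Condition TT says that the least leg of each triangle occurs twice. If it holds before the flip, then either $p=q$, or else $x=0$ and $r=q$. In the first case the new triangles have legs $(q,q,x+s)$ and $(x+p,r,s)$. In the second they have legs $(x+p,r,s)$ and $(q,q,s)$. Each satisfies TT.
\end{proof}

\begin{theorem}\label{tropical}
Let $\mu$ be a measure on $F$.

\vskip 1mm
\noindent{\rm (i)} A triangulation that does not satisfy {\rm TT} has a reducing flip.

\vskip 1mm
\noindent{\rm (ii)} If all leaves are closed, then every sequence of reducing flips is finite. If $\mu$ is integral and $L=\max_\Delta\mu-\min_\Delta\mu$, then such a sequence starting at $\Delta$ has length at most $13^{n^2}(2(n+1)L+1)$. If {\rm TF} fails at each flipped edge, then its length is at most $2m^2(2mL+1)$.

\vskip 1mm
\noindent{\rm (iii)} A triangulation that satisfies {\rm TT} minimizes every entry of the profile among all ideal triangulations of $F$.

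\vskip 1mm
\noindent{\rm (iv)} Any two triangulations that satisfy {\rm TT} are joined by a sequence of flips through such triangulations, with equality in {\rm TF} at each flip.
\end{theorem}

\begin{proof}
(i) Following the proof of \cite[Lemma 2.2]{P11}, take a heaviest edge $PR$ among those that are strictly the heaviest side of some triangle. It is not the doubled side of a triangle, so it can be flipped. We may assume that the triangle is $PQR$, so that $q<p$. If $q<r$, then TF fails and the flip is reducing. If $s\le r\le q$, then $(s,q)$ precedes $(r,p)$, and the flip is again reducing. Otherwise $r\le q<p$ and $r<s$. Then $SP$ is strictly the heaviest side of $PRS$, contrary to the choice of $PR$.

\vskip 2mm
(ii) If all leaves are closed, then each perimeter is a non-negative integral combination of finitely many positive weights, plus one of finitely many collar terms. The possible perimeters form a well-ordered set, and hence so do the possible lists. This gives finiteness.

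Let $\mu$ be integral. On $\Delta$, twice any leg is at least $\max_\Delta\mu-2L$, and this bound persists by Lemma \ref{admissible}. Each entry of the profile is thus a non-increasing integer between $\max_\Delta\mu-2L$ and $\max_\Delta\mu$, so the profile changes at most $2(n+1)L$ times. While it is constant, Lemma \ref{recover} allows at most $13^{n+1}$ values for a perimeter. There are then at most $13^{2n(n+1)/3}\le13^{n^2}$ possible lists, and no list occurs twice. This proves the first bound.

Suppose now that TF fails at each flip. By Lemmas \ref{cut} and \ref{admissible}, a minimal cut system survives up to and including the next flip that lowers $\sum\beta_k$. Until then all flips take place in one $2m$-gon. For $\theta>0$, define lambda lengths $\lambda_\theta=\exp(\theta\mu)$ on $\Delta$. By Lemma \ref{compare}, $\log\lambda_\theta-\theta\mu$ is bounded in $\theta$ on each fixed arc. For large $\theta$, our finitely many flips are therefore Delaunay flips for $\lambda_\theta$, and by Lemma \ref{descent} no edge is flipped twice. A $2m$-gon has fewer than $2m^2$ diagonals, and $\sum\beta_k$ drops at most $2mL$ times. This proves the second bound.

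\vskip 2mm
(iii) Let $\Delta^*$ satisfy TT. This time define $\lambda_\theta=\exp(\theta\mu)$ on $\Delta^*$, and put $\rho_\theta=\log\lambda_\theta$. The largest lambda length in each triangle of $\Delta^*$ occurs twice, so both terms of (\ref{CF}) are positive, as observed in \cite[\S4]{P11}. A maximal sequence of Delaunay flips from any $\Delta$ therefore ends at $\Delta^*$. By Lemma \ref{descent}, the profiles for $\rho_\theta$ satisfy $\xi_k(\Delta^*)\le\xi_k(\Delta)+E$, with $E$ independent of $\theta$. Divide by $\theta$ and let $\theta\to\infty$.

\vskip 2mm
(iv) Suppose that $\Delta$ also satisfies TT. By (iii), $\Delta$ and $\Delta^*$ have the same profile $(\xi_k)$ for $\mu$. Let $\Delta=\Delta_0,\dots,\Delta_N=\Delta^*$ be a sequence of Delaunay flips for $\lambda_\theta$. Comparing $\Delta_i$ with both ends in Lemma \ref{descent}, we find that its profile for $\rho_\theta$ is $(\theta\xi_k)$ up to an error independent of $\theta$ and $i$. By Lemma \ref{recover}, there are a finite set $W\subset\mathbb R$ and a constant $c$, both independent of $\theta$, such that each edge $e$ of each $\Delta_i$ satisfies
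$$|\rho_\theta(e)-\theta\omega(e)|\le c\quad\text{for some }\omega(e)\in W .$$

For large $\theta$, the number $\omega(e)$ is unique, and $\omega=\mu$ on $\Delta$. At each flip, $\omega$ satisfies the tropical Ptolemy equation up to an error $O(1/\theta)$, by (\ref{ptolemy}). Since CF fails there, it also satisfies the reverse of the inequality TF up to such an error. As $W$ is finite, both relations hold exactly once $\theta$ is large. Thus $\omega=\mu$ on every $\Delta_i$, and every flip is admissible. By Lemma \ref{admissible}, each $\Delta_i$ satisfies TT and hence TF, so TF is an equality at each flip.
\end{proof}

\begin{corollary}
If all leaves of $\mu$ are closed, then the list of perimeters attains its minimum. From any triangulation, the minimum is reached by an arbitrary maximal sequence of reducing flips, which already achieves {\rm TT}, followed by flips with equality in {\rm TF}. If some leaf is not closed, then every triangulation has a reducing flip.
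\end{corollary}

\begin{proof}
In the first case the possible lists are well-ordered, so a minimizer exists. Both the minimizer and the end of a maximal reducing sequence satisfy TT by (i), and (iv) joins them. In the second case no triangulation satisfies TT, because TT forces every leaf to be closed \cite[Lemma 2.3]{P11}. So (i) applies.
\end{proof}

\begin{remark}\label{counter}
The last flips in the corollary may have to raise the list. Take a sphere with punctures $A,B,C,D$. Let $x$ be a loop at $A$ enclosing an arc $z$ from $A$ to $C$, and let $y$ be a loop at $B$ enclosing an arc $z'$ from $B$ to $D$. Triangulate the annulus between $x$ and $y$ by arcs $u,v$ from $A$ to $B$, and assign the measures
$$z=z'=3,\qquad x=y=v=2,\qquad u=0 .$$
The list is $(8,8,4,4)$. The edges $z,z'$ cannot be flipped. Flipping $u$ gives $(8,8,8,8)$, and flipping $x$ or $y$ gives $(8,8,6,4)$. Flipping $v$ gives a weighted triangulation of the same description. No reducing flip is therefore available after any number of flips that preserve the list. Yet flipping $x,z,v$ in this order gives $(8,8,6,4)$, then $(8,8,4,4)$, and finally $(8,8,4,0)$.
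\end{remark}

\end{document}
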